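# Unconventional Rydberg pumping at the speed limit and applications to multiqubit gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unconventional Rydberg pumping (URP) excites the register states with exactly one atom in $|1\rangle$ and freezes all the others. We show that one global field produces it in any number $N$ of blockaded atoms, with no laser tuned to the interaction energy, and we determine its optimal speed in the blockade limit. The smallest error attainable for all $N$ at pulse area $A$ is $\exp[-A^2/16+O(\ln^2A)]$. By comparison, the original protocol has an error of order $A^{-2}$, and broadband pulses cannot go below order $e^{-A}$. The smallest area giving zero error is $c_*\sqrt N+O(\ln N)$, with $c_*\simeq4.22$ known in closed form. Each law follows from a construction and a matching lower bound. Both also hold for the $N$-qubit controlled-$Z$ gate, for which we obtain an error of at most $4/(e^{A^2/16}-1)$ at every $A$ and $N$.

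## I. Introduction

Strong interactions between Rydberg states make neutral atoms a leading platform for quantum information processing [1]. Most protocols rest on the blockade, which lets a group of nearby atoms share only one excitation [2,3]. After Levine *et al.* demonstrated a fast two-qubit gate with a global laser [4], time-optimal pulses were found numerically for two and three atoms [5], and optimized pulses for somewhat larger groups [6,7]. Recently, Zhao *et al.* certified a nearly tight bound on the Rydberg exposure of the two-qubit gate [8]. For larger registers one can use adiabatic passage [9,10] or broadband composite sequences of the kind used in fixed-point search [11], which are insensitive to the collective coupling over a continuous range.

Li and Shao introduced a different effect, the URP [12]. A weak resonant field $\Omega_2$ rotates the states with one atom in $|1\rangle$. A stronger field $\Omega_1$, whose detuning equals the interaction energy, freezes the other states. They treated two and three atoms, and later work gave a dipole-dipole variant [13] and a Toffoli gate [14]. The original protocol needs equal and precisely matched interactions. Its leakage is generically of order $(\Omega_2/\Omega_1)^2$, which falls only as the inverse square of the duration.

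In this paper we obtain the URP from the blockade alone and find its optimal cost. Let $\theta\in(0,\pi]$ be the pumping angle, and let $\epsilon_*(A)$ be the smallest error that global pulses of area $A$ can guarantee for every $N$. For $A\ge2$ we prove

$$\sin^2(\theta/2)\,A^{-2}e^{-A^2/16}\le\epsilon_*(A)\le e^{-A^2/16+O(\ln^2A)}.\tag{1}$$

The optimal area for an error $\epsilon\to0$ is therefore $4\sqrt{\ln(1/\epsilon)}+o(1)$, whereas broadband pulses need at least $\ln(1/\epsilon)-O(1)$. We also prove that the smallest area giving zero error on $N$ atoms is

$$A_N=c_*\sqrt N+O(\ln N),\qquad c_*=8\sqrt\omega\simeq4.22,\tag{2}$$

where $\omega\simeq0.2785$ solves $\omega e^\omega=1/e$.

Two ingredients come from earlier work. Quantum signal processing [15,16] turns polynomials into pulses, and it has already been applied to Fock-state selection in the Jaynes-Cummings model [17]. The idea that a discrete spectrum turns $\ln(1/\epsilon)$ into $\sqrt{\ln(1/\epsilon)}$ is known, up to constant factors, from polynomial approximation and small-error quantum search [18,19]. To our knowledge, its realization by a global blockade pulse and the sharp laws (1) and (2) are new.

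Section II presents the mechanism. Sections III and IV prove Eqs. (1) and (2). Section V treats controlled phase gates, Sec. VI bounds the effect of finite interactions, and Sec. VII is a summary.

## II. Mechanism of the URP among $N$ atoms

### A. Model

Each atom has two ground states $|0\rangle,|1\rangle$ and a Rydberg state $|r\rangle$. The Hamiltonian is

$$H=\sum_{i=1}^N\big[\Omega(t)|r\rangle_i\langle1|+{\rm H.c.}\big]+\sum_{i<j}U_{ij}|rr\rangle_{ij}\langle rr|.\tag{3}$$

The complex function $\Omega(t)$ is arbitrary, so it includes detunings and chirps. Its area is $A=\int|\Omega|\,dt$, and a single-atom population inversion has $A=\pi/2$. Until Sec. VI we work in the blockade limit, where multiple excitations are excluded. A pulse can then be reparametrized to have $|\Omega|=\Omega_{\max}$ throughout, so that its duration is $T=A/\Omega_{\max}$.

A basis state $|s\rangle$ with $k$ atoms in $|1\rangle$ couples only to the symmetric single excitation $|W_s\rangle$ of those atoms. On this pair of states the propagator is $M(\sqrt k)$, where

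$$i\dot M=x\begin{pmatrix}0&\Omega^*\\ \Omega&0\end{pmatrix}M,\qquad M(x)e_0=\begin{pmatrix}a(x)\\ b(x)\end{pmatrix},\qquad e_0=\begin{pmatrix}1\\0\end{pmatrix}.$$

The Dyson series shows that $M$ is entire in $x$, that $a$ is even and $b$ is odd, and that $M(0)=1$. Only ${\rm Im}\,x$ changes the norm of a solution, so

$$\|M(x)\|\le e^{A|{\rm Im}\,x|}.\tag{4}$$

The target is the evolution generated by the effective Hamiltonian of Ref. [12]. It is $M_1^{\rm id}=e^{-i\theta\sigma_x}$ for $k=1$ and $M_k^{\rm id}=1$ otherwise. We define

$$\epsilon_k=\big\|[M(\sqrt k)-M_k^{\rm id}]e_0\big\|^2,\qquad\epsilon=\max_{k\le N}\epsilon_k,\qquad\epsilon_*(A)=\sup_N\ \inf_{{\rm area}\le A}\epsilon .$$

Different strings evolve in orthogonal subspaces. Hence $\epsilon$ is the largest squared distance from the ideal output over all inputs, and it counts both leakage and phase errors. The worst-case infidelity is at most $\epsilon$. It is at least $\epsilon/4$, as the inputs $(|0\cdots0\rangle+|s\rangle)/\sqrt2$ show.

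### B. Pulses from scalar filters

We use two facts from quantum signal processing (Theorems 3 and 5 of Ref. [16]). Let $d$ be even and $z=\cos\delta x$.

(a) Let $P$ be an even and $Q$ an odd complex polynomial of degree at most $d$, with $|P|^2+(1-z^2)|Q|^2=1$ on $[-1,1]$. Then, for suitable phases, $e^{i\phi_0\sigma_z}\prod_{j=1}^d e^{i\delta x\sigma_x}e^{i\phi_j\sigma_z}$ has first row $(P(z),\,iQ(z)\sin\delta x)$.

(b) Every real even polynomial of degree at most $d$ that is bounded by 1 on $[-1,1]$ is the real part of such a $P$.

Moving all the $\sigma_z$ rotations to one end leaves $d$ resonant pulses of area $\delta$ and one $\sigma_z$ rotation. This last rotation is the identity if $P(1)=1$.

Call $g$ a *filter of type* $\sigma$ if it is entire of exponential type at most $\sigma$ and maps the real axis into $[-1,1]$. With ${\rm sinc}\,y=\sin y/y$, its Levitan polynomial [20] is

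$$g_\delta(x)=\sum_{m\in\mathbb Z}g(x+m\pi/\delta)\,{\rm sinc}^2(\delta x+m\pi).$$

The weights sum to one, so $|g_\delta|\le1$ and $|g_\delta-g|\le2(1-{\rm sinc}^2\delta x)\le2\delta^2x^2/3$. By the Paley-Wiener theorem and Poisson summation, $g_\delta$ is a trigonometric polynomial in $2\delta x$. It has the parity of $g$, and its highest frequency $d\delta$ is at most $\sigma+2\delta$.

Let $g$ be odd. Then $g_\delta=zQ_0(z^2)\sin\delta x$ for a real polynomial $Q_0$. The polynomial $1-y(1-y)Q_0(y)^2$ is nonnegative on $[0,1]$ because $|g_\delta|\le1$, and it is at least 1 for all other real $y$. It therefore equals $|P_0(y)|^2$ for a complex polynomial $P_0$. Fact (a), with $P=P_0(z^2)$ and $Q=zQ_0(z^2)$, gives a pulse sequence $V$ whose transition probability is $g_\delta^2$.

Now apply this sequence and then the same pulses in reverse order. The second half has propagator $\sigma_zV^\dagger\sigma_z$, so the whole sequence has

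$$a(x)=e_0^\dagger V^\dagger\sigma_zVe_0=1-2g_\delta(x)^2.$$

This amplitude is real, which removes the dynamical phases of all sectors at once.

As $\delta\to0$, these bounded controls have a weakly convergent subsequence. Every term of the Dyson series converges along it, under a summable bound. The limiting pulse has area at most $2\sigma$ and $a=1-2g^2$ for all real $x$. If $g(1)=\sin(\theta/2)$, then $a(1)=\cos\theta$, and a constant shift of the laser phase makes $M(1)=e^{-i\theta\sigma_x}$. For $k\ge2$ we have $\epsilon_k=2-2a(\sqrt k)$.

**Thus every odd filter of type $\sigma$ with $g(1)=\sin(\theta/2)$ yields a URP pulse with**

$$A\le2\sigma,\qquad\epsilon_0=\epsilon_1=0,\qquad\epsilon_k=4g(\sqrt k)^2\quad(k\ge2).\tag{5}$$

The finite sequences approach this performance with an additional error $O(\delta^2N)$.

For a simple example, let $\mu\simeq1.1656$ solve $\tan\mu=2\mu$. The function $\xi(x)=\sqrt2\sin^2(\mu x)/x$ has its maximum $\xi(1)>1.194$ at $x=1$, and it is at most 1 for $x\ge\sqrt2$. With the Chebyshev polynomial $T_{13}$, take $g=\sin(\theta/2)\,T_{13}(\xi(x))/T_{13}(\xi(1))$. Then $A\le52\mu\simeq60.6$ and $\epsilon\le4/T_{13}(1.194)^2<2\times10^{-6}$ for every $N$. For orientation, Ref. [12] used $\Omega_1T\simeq62.8$ to reach a fidelity of $99.94\%$ on three atoms, at finite interaction strength.

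## III. Pumping with Gaussian error suppression

### A. The Laguerre filter

The example above is small on a whole half-line, while Eq. (5) requires smallness only at the points $\sqrt k$. To exploit this, let $L_\kappa(u)={}_1F_1(-\kappa;1;u)$, which is the Laguerre polynomial when $\kappa$ is a nonnegative integer. For $Z>0$ define

$$R(\kappa)=\frac1{1-e^{-Z}}\int_0^Ze^{-u}L_\kappa(u)\,du=\frac{f_\kappa(Z)}{f_0(Z)},\qquad f_\kappa(u)=ue^{-u/2}\,{}_1F_1(1-\kappa;2;u).$$

The second form follows from Kummer's transformation and termwise integration. The Whittaker function $f_\kappa$ obeys $f''=(1/4-\kappa/u)f$ with $f(0)=0$ and $f'(0)=1$ [21], and $f_0=2\sinh(u/2)$. We need five properties of $R$.

*Values at the integers.* The polynomials $L_j$ form an orthonormal basis for the weight $e^{-u}$. Parseval's identity for the indicator of $[0,Z]$ gives

$$R(0)=1,\qquad\sum_{j\ge1}R(j)^2=\frac1{e^Z-1}.\tag{6}$$

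*Type.* For $0<t<1$, the binomial series gives $(|\kappa|)_j\,t^j/j!\le(1-t)^{-|\kappa|}$. Hence $|L_\kappa(u)|\le(1-t)^{-|\kappa|}e^{u/t}$. Taking $t=\sqrt{Z/|\kappa|}$ for large $|\kappa|$ shows that $R(x^2)$ and $R(x^2-1)$ have type at most $2\sqrt Z$.

*Boundedness.* The ratio $\rho=f_\kappa/f_0$ satisfies $(f_0^2\rho')'=-\kappa f_0^2\rho/u$ and $\rho(0)=1$. Following Sonin's method [22], we compute for $\kappa>0$

$$\frac d{du}\Big(\rho^2+\frac{u\rho'^2}\kappa\Big)=\frac{\rho'^2}\kappa\Big(1-2u\coth\frac u2\Big)\le0 .$$

Therefore

$$|R(\kappa)|\le1\qquad(\kappa\ge0).\tag{7}$$

*Zeros.* If $\rho(Z)=0$, integration by parts gives $\int_0^Zf_0^2|\rho'|^2du=\kappa\int_0^Zf_0^2|\rho|^2du/u$, so $\kappa$ is real. For $\kappa\le1$ the series of ${}_1F_1(1-\kappa;2;Z)$ has no negative term, so every zero $\kappa_i$ exceeds 1. Since $R$ has order less than 1, Hadamard's theorem gives

$$R(\kappa)=\prod_i(1-\kappa/\kappa_i),\qquad S:=\sum_i\kappa_i^{-1}=-R'(0).\tag{8}$$

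Differentiating the series shows that $S$ is the mean of the harmonic numbers $h_j$, $j\ge0$, under weights proportional to $Z^j/(j+1)!$. The mean of $j$ is at most $Z$, and $h_j\le\ln(2j+1)$, so Jensen's inequality gives $S\le\ln(2Z+1)$. For $Z\ge2$ the weight of $j=0$ is below $1/2$, so $S\ge1/2$.

*Decay.* Let $\kappa\ge\kappa_0>0$. The quantity $f'^2+(\kappa/u-1/4)f^2$ starts at 1 and has derivative $-\kappa f^2/u^2\le0$. Consequently

$$|f'|\le1+\Big(\frac12-\frac{\kappa_0}{u+2\kappa_0}\Big)|f|.$$

Grönwall's inequality yields $e^{-Z/2}|f(Z)|\le Z^{-\kappa_0}\int_0^\infty e^{-u/2}(u+2\kappa_0)^{\kappa_0}du$. Since $(u+2\kappa_0)^{\kappa_0}\le(4\kappa_0)^{\kappa_0}e^{u/4}$, we find for $Z\ge2$

$$|R(\kappa)|\le5\,(4\kappa_0/Z)^{\kappa_0}\qquad(\kappa\ge\kappa_0).\tag{9}$$

### B. Construction of the pulse

Put $\kappa=x^2-1$. The function $R(\kappa)$ has the desired values at $x=\sqrt k$ for $k\ge1$, but it is even in $x$ and exceeds 1 for $|x|<1$. A factor of very small type repairs both defects. For large $Z$ set

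$$\mu=Z^{-1/2},\qquad y=\frac{\sin^2\mu x}{\sin^2\mu},\qquad m=\Big\lceil\frac{S\tan\mu}\mu\Big\rceil,\qquad c=\frac1m\Big(\frac{S\tan\mu}\mu-\frac12\Big)\in[0,1),$$

and define

$$g(x)=\sin(\theta/2)\,w(x)R(\kappa),\qquad w(x)=\frac{\sin\mu x}{\sin\mu}\,(1-c+cy)^m.$$

This $g$ is odd, and $g(1)=\sin(\theta/2)$. It remains to check $|wR|\le1$.

For $0<x\le\sqrt2$, $y$ is concave in $\kappa$, because $dy/d\kappa\propto{\rm sinc}\,2\mu x$ decreases. Its tangent at $\kappa=0$ gives $y-1\le\kappa\mu\cot\mu$. Thus $\ln w\le(1/2+cm)(y-1)\le S\kappa$. Equation (8) gives $0<R\le e^{-S\kappa}$ in this range, so $0\le wR\le1$.

For $x\ge\sqrt2$, write $\Lambda=\ln Z$. When $Z$ is large we have $m+1/2\le\Lambda+3$ and $y\le\min(x^2,2Z)$, so

$$|w|\le\min(1+\kappa,2Z)^{\Lambda+3}.\tag{10}$$

If $1\le\kappa\le2\Lambda$, use $1+\kappa\le2^\kappa$ and Eq. (9) with $\kappa_0=\kappa$. This gives $|wR|\le5(64\Lambda Z^{\ln2-1})^\kappa$. If $\kappa\ge2\Lambda$, take $\kappa_0=2\Lambda$, which gives $|wR|\le5(8\Lambda/Z)^{2\Lambda}(2Z)^{\Lambda+3}$. Both bounds tend to zero uniformly as $Z\to\infty$.

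Hence $g$ is a filter of type $2\sqrt Z+(2m+1)/\sqrt Z$ for all sufficiently large $Z$. Equations (5), (6) and (10) provide a single pulse, valid for every $N$, with

$$\frac{A^2}{16}\le Z+O(\ln Z),\qquad\epsilon\le\frac{4(2Z)^{2\Lambda+6}}{e^Z-1}=e^{-Z+O(\ln^2Z)}.$$

This is the upper bound in Eq. (1).

### C. Optimality

We first show that Eq. (6) is extremal. Let $F$ be entire, with $|F(\kappa)|\le Ce^{2\sqrt{Z|\kappa|}}$ and $\sum_{j\ge0}|F(j)|^2<\infty$. Form $\psi=\sum_jF(j)L_j\in L^2(e^{-u}du)$. From $u^n=n!\sum_j(-1)^j\binom njL_j(u)$ and the residue theorem,

$$\int_0^\infty u^n\psi\,e^{-u}du=n!\sum_{j=0}^n(-1)^j\binom njF(j)=\frac{(-1)^n(n!)^2}{2\pi i}\oint\frac{F(\kappa)\,d\kappa}{\kappa(\kappa-1)\cdots(\kappa-n)}.$$

For $n>Z$, integrate over $|\kappa|=n^2/Z$. The modulus of the result is at most

$$C(n!)^2e^{2n}(Z/n^2)^n(1-Z/n)^{-n}=O(nZ^n).$$

The Fourier transform of $\psi e^{-u}$ is square integrable and analytic in a strip about the real axis. By this moment bound it is entire of type at most $Z$. The Paley-Wiener theorem then forces $\psi=0$ for $u>Z$. The Cauchy-Schwarz inequality gives

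$$|F(0)|^2=\Big|\int_0^Z\psi\,e^{-u}du\Big|^2\le(1-e^{-Z})\sum_{j\ge0}|F(j)|^2,$$

that is,

$$\sum_{j\ge1}|F(j)|^2\ge\frac{|F(0)|^2}{e^Z-1}.\tag{11}$$

Now take any pulse of area at most $A$, with $A\ge2$. Cut it into two parts of equal area, $M=M''M'$, and define

$$v(x)=\begin{pmatrix}v_0\\ v_1\end{pmatrix}=\big[M'(x)-M''(x)^{-1}\big]e_0.\tag{12}$$

The inverse of a propagator is the propagator of the reversed and negated pulse. Hence $v_0$ is even, $v_1$ is odd, $v(0)=0$, and Eq. (4) gives $\|v\|\le2e^{A|{\rm Im}\,x|/2}$. For real $x$, unitarity gives $\|v\|=\|(M-1)e_0\|$. Therefore $\|v(\sqrt k)\|^2=\epsilon_k$ for $k\ge2$, and $\|v(1)\|\ge2\sin(\theta/2)-\sqrt\epsilon$.

Let $\lambda=2/A$. Choose a unit vector $(\alpha_0,\alpha_1)$ such that the entire function

$$F(x^2-1)=\frac1{x^2}\Big[\alpha_0v_0(x)+\alpha_1v_1(x)\frac{\sin\lambda x}{\sin\lambda}\Big]$$

has $F(0)=\|v(1)\|$. It satisfies $|F(k-1)|\le\|v(\sqrt k)\|/(k\sin\lambda)$, and it obeys the growth condition with $Z=(A/2+\lambda)^2/4\le A^2/16+3/4$. We insert it into Eq. (11), using $\|v\|^2\le4$ for $k>N$ and $\sin\lambda\ge\lambda\sin1$. The result is

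$$\epsilon+\frac4N\ge e^{-Z}\sin^2\!\lambda\;\|v(1)\|^2\ge A^{-2}e^{-A^2/16}\|v(1)\|^2.$$

Either $\epsilon\ge\sin^2(\theta/2)$ or $\|v(1)\|\ge\sin(\theta/2)$. Letting $N\to\infty$ proves the lower bound in Eq. (1).

## IV. Error-free pumping

The constant in Eq. (2) comes from a constrained equilibrium problem of the kind introduced by Rakhmanov [23], which can be solved explicitly here. Put $q_\pm=(\omega^{-1/2}\pm\omega^{1/2})/2$, so that $q_+^2-q_-^2=1$. Let $\sigma_0=4(q_+-q_-)=c_*/2$. For ${\rm Re}\,p\ge0$ define

$$\varphi(p)=\sigma_0\,{\rm Re}\,p-\int_{q_-}^{q_+}\ln\Big|\frac{q+p}{q-p}\Big|\,2q\,dq.$$

At $p=q_+$ the integral equals $1+\omega-\ln\omega$, while $\sigma_0q_+=2(1+\omega)$. The equation $\omega e^\omega=1/e$ thus says precisely that $\varphi(q_+)=0$. Also, $\varphi$ vanishes on the imaginary axis. For $0<p<q_+$,

$$\varphi'(p)=-2p\ln\frac{(q_+-p)(q_-+p)}{(q_++p)\,|q_--p|},$$

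which is negative below $\sqrt{q_+q_-}$ and positive above it. Hence

$$\varphi(p)\le0\qquad(0\le p\le q_+).\tag{13}$$

In this section $n=N-1$ and $\kappa=x^2-1$.

### A. Lower bound

Suppose that a pulse has zero error. Then $v$ in Eq. (12) vanishes at $\kappa=1,\dots,n$, and one component has $|v_j(1)|^2\ge2\sin^2(\theta/2)$.

The even function $v_j^2$ is entire in $p=\sqrt{q_+^2-\kappa/n}$. For real $B$ one has $|{\rm Im}\,x|\le{\rm Re}\sqrt{B^2-x^2}$, so $|{\rm Im}\,x|\le\sqrt n\,{\rm Re}\,p$. Thus $v_j^2e^{-A\sqrt n\,p}/4$ is bounded by 1 in the right half-plane. It has double zeros at $p=\sqrt{q_+^2-i/n}$ for $i=1,\dots,n$, and so it is bounded by the corresponding Blaschke product. At $p=q_+$ this gives

$$A\sqrt n\,q_+\ge2\sum_{i=1}^n\Gamma(i/n)+\ln\frac{\sin^2(\theta/2)}2,\qquad\Gamma(t)=\ln\frac{q_++\sqrt{q_+^2-t}}{q_+-\sqrt{q_+^2-t}}.$$

The function $\Gamma$ is positive, decreasing and at most $\ln(4q_+^2/t)$. Its integral over $[0,1]$ is $\sigma_0q_+$, because $\varphi(q_+)=0$. The sum is therefore at least $n\sigma_0q_+-\ln(4q_+^2n)-1$, and

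$$A\ge c_*\sqrt N-O(N^{-1/2}\ln N).\tag{14}$$

The same change of variable limits broadband pulses. Suppose that the freezing error is at most $\epsilon$ for *all real* $x\ge\sqrt2$, and take $p=\sqrt{2-x^2}$. Then $v_j^2e^{-Ap}$ is bounded in the right half-plane and has modulus at most $\epsilon$ on its boundary. The maximum principle at $p=1$ gives $\|v(1)\|^2\le2\epsilon e^A$, so

$$\epsilon\ge\tfrac12\sin^2(\theta/2)\,e^{-A}.\tag{15}$$

No such pulse, adiabatic or composite, can attain Eq. (1).

### B. Construction of the pulse

Let $\Psi(\kappa)=n\varphi\big(\sqrt{q_+^2-\kappa/n}\big)$. This function is continuous, and it is harmonic off $[0,n]\cup[nq_+^2,\infty)$. We compute the measure $d\nu=\Delta\Psi/2\pi$ on the two intervals.

On $[0,n]$, the substitution $t=n(q_+^2-q^2)$ shows that $\Psi$ is $\int_0^n\ln|\kappa-t|\,dt$ plus a harmonic function, so the density is 1. At $t=n(q_+^2+y^2)$ with $y>0$, the jump of the normal derivative gives the density

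$$\frac1{2\pi y}\Big(\sigma_0-\int_{q_-}^{q_+}\frac{4q^2\,dq}{q^2+y^2}\Big)=\frac2\pi\int_{q_-}^{q_+}\frac{y\,dq}{q^2+y^2}\in(0,1).$$

Hence $\Psi$ is subharmonic, and the mass $\nu(t)$ of $[0,t]$ is at most $\min(t,\,n+\sigma_0\sqrt{nt}/\pi)$. Moreover $\Psi(0)=0$ and $\Psi\le\sigma_0\sqrt{n|\kappa|}+O(n)$. Hadamard's representation of subharmonic functions of order less than 1 [24] gives

$$\Psi(\kappa)=\int\ln|1-\kappa/t|\,d\nu(t).$$

By Eq. (13), $\Psi\le0$ for $\kappa\ge0$.

We now discretize $\nu$. Let $\kappa_i$ be the least $t$ with $\nu(t)=i$, so that $\kappa_i=i$ for $i\le n$. Define

$$\Pi(\kappa)=\prod_{i\ge1}(1-\kappa/\kappa_i),\qquad S_n=\sum_i\kappa_i^{-1}\le\int_1^\infty\frac{\nu(t)}{t^2}\,dt\le\ln n+3.$$

The zeros are counted by $\lfloor\nu\rfloor$, and $0\le\nu-\lfloor\nu\rfloor\le\min(t,1)$. For $|{\rm Im}\,\kappa|\ge1$, integration by parts yields

$$\big|\ln|\Pi(\kappa)|-\Psi(\kappa)\big|\le\int_0^\infty\frac{\min(t,1)\,|\kappa|}{t\,|t-\kappa|}\,dt\le C\ln(2+|\kappa|).$$

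Splitting the integral at $|\kappa|/2$ and $2|\kappa|$ shows that $C$ is an absolute constant.

Since $|\Pi|$ increases with $|{\rm Im}\,\kappa|$, it follows that $\Pi(x^2-1)$ has type at most $\sigma_0\sqrt n$. For real $\kappa$ we also have $\Psi(\kappa+i)-\Psi(\kappa)\le\frac12\int\ln(1+t^{-2})\,dt=\pi$, because the density of $\nu$ is at most 1. There is therefore an absolute integer $\ell$ such that

$$|\Pi(\kappa)|\le(1+\kappa)^\ell\qquad(\kappa\ge1).\tag{16}$$

To turn $\Pi$ into a filter, put $J=\lceil2S_n+4\ell\rceil$. Let $m$ be the least integer with $m\ge3(J+2S_n)$ and $m-J$ odd. Choose $\mu\in(1,\pi/2)$ with $\mu\cot\mu=(J+2S_n)/m\le1/3$, and set

$$\tilde g(x)=x^{-J}\Big(\frac{\sin\mu x}{\sin\mu}\Big)^m\,\Pi(x^2-1).$$

This function is odd and entire. On $(0,\sqrt2)$ it is a positive multiple of a product of the log-concave factors $\sin\mu x$, ${\rm sinc}\,\mu x$ and $\kappa_i+1-x^2$. Its logarithmic derivative at $x=1$ is $m\mu\cot\mu-J-2S_n=0$. Hence $0\le\tilde g\le\tilde g(1)=1$ there.

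For $x\ge\sqrt2$ we use $\sin^{-m}\mu\le e^{m\cot^2\mu/2}\le e^{(J+2S_n)/6}$. Together with Eq. (16), this gives

$$|\tilde g|\le2^{-(J-2\ell)/2}\,e^{(J+2S_n)/6}\le1.$$

Thus $g=\sin(\theta/2)\,\tilde g$ is a filter of type $\sigma_0\sqrt n+m\mu=\sigma_0\sqrt N+O(\ln N)$, and it vanishes at $\sqrt2,\dots,\sqrt N$. Equation (5) gives an error-free pulse of area $c_*\sqrt N+O(\ln N)$. With Eq. (14), this proves Eq. (2).

## V. $N$-qubit controlled phase gates

At $\theta=\pi$ the URP reverses the sign of the strings with one atom in $|1\rangle$. This extends the three-qubit gate of Ref. [12] to any $N$, and Eqs. (1) and (2) give its optimal cost.

The same tools apply to the gate $2|0\cdots0\rangle\langle0\cdots0|-1$ studied in Ref. [10], which equals ${\rm C}^{N-1}Z$ up to bit flips and an overall sign. Its target is $M_k^{\rm id}=-1$ for all $k\ge1$.

Let $g$ be an even filter of type $\sigma$ with $g(0)=1$. Apply fact (b) to the Levitan polynomials of $2g^2-1$. They equal 1 at $x=0$, so $P(1)=1$ and no $\sigma_z$ rotation remains. The limit $\delta\to0$ gives a pulse of area at most $2\sigma$ with ${\rm Re}\,a=2g^2-1$. Its errors are $\epsilon_k=2+2\,{\rm Re}\,a=4g(\sqrt k)^2$. By Eq. (7) we may take $g=R(x^2)$ with $Z=A^2/16$, and Eq. (6) then bounds the error.

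For the converse, replace the minus sign in Eq. (12) by a plus sign. Then $v_0(0)=2$ and $\|v(\sqrt k)\|^2=\epsilon_k$ for $k\ge1$. Apply Eq. (11) to $F(x^2)=v_0(x)\,{\rm sinc}^2(2x/A)$, for which $Z\le A^2/16+2$ when $A\ge2$. This gives $\pi^2\epsilon/6+4/N\ge64e^{-2}A^{-4}e^{-A^2/16}$. Altogether,

$$5A^{-4}e^{-A^2/16}\le\epsilon_*(A)\le\frac4{e^{A^2/16}-1}\qquad(A\ge2).\tag{17}$$

For zero error, take $n=N$ and $g=\Pi(x^2)\,{\rm sinc}^{2\ell}(2x)$, which is a filter by Eq. (16). The argument of Sec. IV A applies with $\kappa=x^2$ and $v_0(0)=2$. Hence

$$A_N=c_*\sqrt N+O(1).\tag{18}$$

As a numerical illustration of Eq. (17), $A=14$ gives $\epsilon<2\times10^{-5}$ for every $N$. This takes about $2.2\ \mu$s at $\Omega_{\max}=2\pi\times1$ MHz. A pulse that works for all real $x\ge1$ has $\epsilon\ge4e^{-A}$, by the argument leading to Eq. (15). The present pulse is therefore more accurate than every such broadband pulse once $A\ge16.1$.

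Gates are often specified only up to a single-qubit phase, which multiplies the target by $e^{i\chi k}$ [5]. This freedom does not change $\epsilon_*$ in Eq. (1) or (17) for errors below $3/4$. Indeed, $|a'(x)|\le A$ on the real axis. Comparing the sectors $N$ and $N-j$ gives, for large $N$,

$$|e^{i\chi j}-1|\le2\sqrt\epsilon+AN^{-1/4}<\sqrt3\qquad(1\le j\le N^{1/4}).$$

This forces $\chi=O(N^{-1/4})$ modulo $2\pi$, so the phase disappears from every fixed sector as $N\to\infty$. The lower bounds in Eqs. (2) and (18) are proved only for $\chi=0$.

## VI. Finite interaction strength

Finally, we return to Eq. (3) with arbitrary couplings $|U_{ij}|\ge U$. Write $H=D(t)+H_0$, where $D$ is the drive. Let $|\psi(t)\rangle$ be the blockade-limit solution starting from a string with $k$ atoms in $|1\rangle$. Put $|\eta\rangle=H_0^{-1}\mathcal P_2D|\psi\rangle$, where $\mathcal P_2$ projects onto two excitations. Direct substitution gives

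$$(i\partial_t-H)(|\psi\rangle-|\eta\rangle)=D|\eta\rangle-i|\dot\eta\rangle.$$

The collective-spin matrix elements give

$$\|\eta\|\le\frac{\sqrt{2k}\,|\Omega|}U,\qquad\|D\eta\|\le\sqrt{5k}\,|\Omega|\,\|\eta\|,\qquad\|\dot\eta\|\le\frac{\sqrt{2k}}U\big(|\dot\Omega|+\sqrt k\,|\Omega|^2\big).$$

The vector $|\eta\rangle$ vanishes before and after the pulse. By Duhamel's formula, the true error $\epsilon_U$ satisfies

$$\sqrt{\epsilon_U}\le\sqrt\epsilon+\frac{\sqrt{2N}\,\mathcal V+5NA\,\Omega_{\max}}U,\tag{19}$$

where $\mathcal V$ is the total variation of $\Omega$, including switching on and off. A sequence of $d$ segments from Sec. II B has $\mathcal V\le2d\,\Omega_{\max}$.

The interactions therefore need not be equal, known or matched to a laser frequency. They must be strong, however, and the sufficient strength in Eq. (19) grows with $N$. An area independent of $N$ does not imply a duration independent of $N$ at fixed $U$. In the blockade limit at most one atom is excited, so decay at rate $\gamma$ occurs with probability at most $\gamma A/\Omega_{\max}$.

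## VII. Summary

We have shown that the blockade and one modulated global field produce the URP for any number of atoms. The optimal area is $4\sqrt{\ln(1/\epsilon)}+o(1)$ for an error $\epsilon$ uniform in $N$, and $c_*\sqrt N+O(\ln N)$ for zero error. The same constants govern the $N$-qubit controlled-$Z$ gate.

The lower bounds cover every global pulse on the $|1\rangle\leftrightarrow|r\rangle$ transition in the blockade limit. They do not cover local addressing, other driven transitions, or the deliberate use of doubly excited states as in Ref. [12]. The optimal URP constructions are asymptotic, while the example of Sec. II B and Eq. (17) give explicit guarantees at moderate area. The results also carry over to a resonant Jaynes-Cummings system with a controllable complex coupling, which has the same $\sqrt k$ structure.
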